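\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sX}{\mathsf{X}}
\DeclareMathOperator{\Match}{Match}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\suf}{suf}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Snake graph calculus by switching a single path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The snake graph calculus of \c{C}anak\c{c}\i{} and Schiffler rests on a bijection between the perfect matchings of two snake graphs and those of the resolution of their crossing or grafting. We give a short proof of this theorem. The six snake graphs involved are realized in one triangulated polygon, where Kuo's switch along a single alternating path gives the bijection in all cases at once. The same map yields the skein relations with principal coefficients.
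\end{abstract}

\maketitle

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ} are generated by recursively defined rational functions called cluster variables. When the algebra comes from an unpunctured marked surface, these generators are indexed by the arcs of the surface \cite{FST}. Musiker, Schiffler and Williams \cite{MSW} expressed the variable of an arc as a sum over the perfect matchings of a chain of squares, its \emph{snake graph}. If two arcs cross, the product of their variables is a sum of two terms, one for each smoothing of the crossing. These \emph{skein relations} were proved with principal coefficients in \cite{MW}, using products of matrices.

\c{C}anak\c{c}\i{} and Schiffler \cite{CS} found a combinatorial theorem behind these relations. To two abstract snake graphs $\G_1,\G_2$ that cross, or of which one is grafted on the other, they attach four snake graphs $\G_3,\dots,\G_6$. Their main result \cite[Theorem 3.1]{CS} is a bijection
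\[
\Match(\G_1\sqcup\G_2)\longrightarrow\Match(\G_3\sqcup\G_4)\sqcup\Match(\G_5\sqcup\G_6).
\]
Their map is defined by four tables of local moves, and its inverse is built separately. \c{C}anak\c{c}\i{} and Schroll \cite[Theorem 4.4]{CSc} condensed the tables into two conditions. Banaian, Kang and Kelley \cite{BKK} replaced matchings by order ideals of posets and extended the relations to punctured surfaces. In that approach the crossing and the two kinds of grafting remain three separate types of resolution; see also the summary in \cite{B}.

In this paper one involution handles every case. The proof has three steps.
\begin{enumerate}
\item The six graphs belong to the six segments that join four vertices of a triangulated polygon, Lemma \ref{lem:quad}.
\item The matchings of each of them are the matchings of one fixed planar graph with two of these four vertices deleted, Lemma \ref{lem:inc}.
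\item Given a pair of such matchings, we switch it along the alternating path that starts at the first vertex, Lemma \ref{lem:switch}.
\end{enumerate}
There are no local configurations of matchings to list and no inverse to construct. The cases in the definition of the resolution appear only in step (1), where no matchings are involved. Since the switch merely moves edges from one matching to the other, it preserves any edge weights. This gives the skein relations, with one formula for the coefficients in all cases, Theorem \ref{thm:skein}.

The tools in steps (2) and (3) are known, and we reprove them in full. Step (3) is Kuo's graphical condensation \cite[Theorem 2.5]{K}. Matchings of vertices with triangles go back to \cite{BCI}. Carroll and Price applied condensation to them and obtained frieze patterns and the coefficient-free Ptolemy relation. Their work is reported by Propp \cite[\S\S2--4]{P1}, who also reduces these graphs to chains of $4$-cycles, and it is the closest precedent for our argument. The correspondence with the snake graphs of \cite{MSW} is in Yurikusa \cite[Theorem 1.4]{Y}, and the regluing trick by which we prove it appears in \cite{P2}. Step (1) reverses the passage from arcs to snake graphs in \cite[\S5]{CS}. What we add is the observation that this reversal reduces the whole abstract theorem to one condensation, and the computation of the coefficients from the same map.

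Section \ref{sec:abstract} recalls crossings and graftings, and section \ref{sec:pm} contains the entire proof of the bijection. We pass to surfaces in section \ref{sec:surf} and compare weights in section \ref{sec:prod}. All references to \cite{CS} are to its 2012 arXiv text.

\section{Abstract snake graphs}\label{sec:abstract}

We state the definitions of \cite[\S2]{CS} in terms of words in two letters, in the spirit of \cite{CSc}.

\subsection{Sign words}
A \emph{snake graph} $\G=(G_1,\dots,G_d)$, $d\ge1$, is a union of unit squares, its \emph{tiles}, in which $G_{j+1}$ lies directly north or directly east of $G_j$. The common edge of $G_j$ and $G_{j+1}$ is $e_j$. A \emph{sign function} $f$ gives every edge one of two signs, so that in each tile the north and west edges have one sign and the south and east edges have the other. We call the signs $\sL$ and $\sR$. The \emph{word} of $(\G,f)$ is $f(e_1)\cdots f(e_{d-1})$.

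Consecutive letters agree exactly where the snake graph turns. So every word $w$, the empty word included, comes from a snake graph $\G(w)$, unique up to reflection. Let $\overline w$ be $w$ read backwards with $\sL$ and $\sR$ exchanged. Then $\G(\overline w)$ is $\G(w)$ with its tiles in the opposite order. We also admit a symbol $*$, and let $\G(*)$ be a single edge.

For a letter $\sX$, let $\pre_\sX(w)$ be the part of $w$ before its last $\sX$, and let $\suf_\sX(w)$ be the part after its first $\sX$. Both are $*$ if $\sX$ does not occur in $w$. Below, $\G_i=\G(w_i)$, and square brackets enclose blocks that may be absent.

\subsection{Crossing and resolution}
\begin{defn}\label{def:cross}
The snake graphs $\G_1,\G_2$ \emph{cross} in the \emph{overlap} $\G(o)$ if, for suitable sign functions,
\begin{equation}\label{eq:cross}
w_1=[u\sL]\,o\,[\sR v],\qquad w_2=[u'\sR]\,o\,[\sL v'],
\end{equation}
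where at least one of the two initial blocks and at least one of the two final blocks is present. The \emph{resolution} of the crossing is $(\G_3\sqcup\G_4,\G_5\sqcup\G_6)$, where
\[
w_3=[u\sL]\,o\,[\sL v'],\qquad w_4=[u'\sR]\,o\,[\sR v],
\]
\[
w_5=\begin{cases}
\pre_\sL(u)&\text{if $u'\sR$ is absent,}\\
\pre_\sR(u')&\text{if $u\sL$ is absent,}\\
u\,\sR\,\overline{u'}&\text{otherwise,}
\end{cases}
\qquad
w_6=\begin{cases}
\suf_\sR(v)&\text{if $\sL v'$ is absent,}\\
\suf_\sL(v')&\text{if $\sR v$ is absent,}\\
\overline{v'}\,\sL\,v&\text{otherwise.}
\end{cases}
\]
\end{defn}

This restates \cite[Definitions 2.1 and 2.3]{CS}. There the overlap is $\G_1[s,t]=\G_2[s',t']$. The four letters shown in \eqref{eq:cross} are the signs of $e_{s-1},e_t,e'_{s'-1},e'_{t'}$, and their blocks are absent when $s=1$, $t=d$, $s'=1$, $t'=d'$, respectively. Maximality of the overlap makes two letters on the same side of $o$ differ. The crossing condition of \cite{CS} asks that one word have different letters on the two sides of $o$, or else that there be just one letter on each side, in different words, and that these agree. Up to exchanging $\sL$ and $\sR$, this is \eqref{eq:cross}. The operations $\pre$ and $\suf$ are the truncations made in \cite{CS} at the largest or least index of a given sign.

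\subsection{Grafting}
The next definition restates \cite[Definition 2.5]{CS}, and allows $s=1$ as well.

\begin{defn}\label{def:graft}
Let $\G_1$ have $d$ tiles, let $1\le s\le d$, and let $\delta$ be a north or east edge of $G_s$ lying in no other tile. Let $\delta'$ be the south or west edge, respectively, of the first tile of $\G_2$. Choose the sign functions that give $\delta$ and $\delta'$ the sign $\sR$. Then $w_1=u[\sL v]$ with $u$ of length $s-1$. The \emph{resolution of the grafting} of $\G_2$ on $\G_1$ at $\delta$ is $(\G_3\sqcup\G_4,\G_5\sqcup\G_6)$, where
\[
w_3=u\,\sR\,w_2,\qquad w_5=\pre_\sR(u),\qquad
(w_4,w_6)=\begin{cases}
(\suf_\sR(v),\ \overline{w_2}\,\sR\,v)&\text{if }s<d,\\
(*,\ \suf_\sR(w_2))&\text{if }s=d.
\end{cases}
\]
\end{defn}

\section{Perfect matchings}\label{sec:pm}

We write $\Match(G)$ for the set of perfect matchings of a graph $G$, and $\ominus$ for symmetric difference.

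\begin{thm}[{\cite[Theorem 3.1]{CS}}]\label{thm:main}
Let $(\G_3\sqcup\G_4,\G_5\sqcup\G_6)$ be the resolution of a crossing or of a grafting of two snake graphs $\G_1,\G_2$. Then there is a bijection
\[
\varphi\colon\Match(\G_1\sqcup\G_2)\longrightarrow\Match(\G_3\sqcup\G_4)\sqcup\Match(\G_5\sqcup\G_6).
\]
\end{thm}

For an overlap without crossing, the resolution in \cite{CS} is $\G_1\sqcup\G_2$ itself, and there is nothing to prove. We construct $\varphi$ by means of three lemmas.

\subsection{Chords of a polygon}
Let $\Pi$ be a triangulated convex polygon. By a \emph{diagonal} we mean an interior edge of the triangulation. A \emph{chord} $ab$ is the oriented segment between any two distinct vertices.

If $ab$ is not an edge of the triangulation, it crosses diagonals $\tau_1,\dots,\tau_d$ and runs through triangles $\Delta_0,\dots,\Delta_d$, which form its \emph{strip}. For $0<j<d$, the triangle $\Delta_j$ has the sides $\tau_j,\tau_{j+1}$ and a \emph{third side}. The $j$th letter of the word $w(ab)$ is $\sL$ or $\sR$ according as this third side lies to the left or to the right of $ab$. Equivalently, the letter tells which endpoint changes from $\tau_j$ to $\tau_{j+1}$. Attaching triangles one at a time, we obtain a strip with any prescribed word. If $ab$ is an edge of the triangulation, we put $w(ab)=*$ and take as its strip one triangle containing it.

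Words obey two rules.
\begin{enumerate}
\item[(W1)] The letter at a triangle depends only on the sides of entry and exit. It changes when exactly one of them is changed, or when they are swapped. In particular, reversing a chord turns its word $w$ into $\overline w$.
\item[(W2)] Write $w(ab)=uv$ with $u$ of length $j-1$, and let $c$ be the endpoint of $\tau_j$ on the side $\sX$. Then $w(ac)=\pre_\sX(u)$ and $w(cb)=\suf_\sX(v)$.
\end{enumerate}
The first is immediate. For the second, suppose that the last $\sX$ of $u$ is its $k$th letter. Then $c$ is the corner of $\Delta_k$ opposite $\tau_k$, so the strip of $ac$ is $\Delta_0,\dots,\Delta_k$. If $u$ has no $\sX$, then $c$ is an endpoint of $\tau_1$, and $ac$ is a side of $\Delta_0$. The argument for $cb$ is symmetric.

\begin{lem}\label{lem:quad}
For every crossing and every grafting there is a triangulated polygon with two crossing chords $ab$, $a'b'$ such that $w_1,\dots,w_6$ are the words of the chords
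\begin{equation}\label{eq:six}
ab,\quad a'b',\quad ab',\quad a'b,\quad aa',\quad bb',
\end{equation}
the last two being suitably oriented.
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\fill[black!12] (-1.4,0)--(0,1)--(3,1)--(4.4,0)--(3,-1)--(0,-1)--cycle;
\draw (-1.4,0)--(0,1)--(3,1)--(4.4,0)--(3,-1)--(0,-1)--cycle;
\draw (0,1)--(0,-1) (3,1)--(3,-1);
\draw[dashed] (-1.4,0)--(-1.7,-1.3)--(0,-1) (-1.4,0)--(-1.7,1.3)--(0,1)
 (4.4,0)--(4.7,1.3)--(3,1) (4.4,0)--(4.7,-1.3)--(3,-1);
\draw[thick,->] (-1.7,-1.3)--(4.7,1.3);
\draw[thick,->] (-1.7,1.3)--(4.7,-1.3);
\node[left] at (-1.7,-1.3) {$a$};
\node[left] at (-1.7,1.3) {$a'$};
\node[right] at (4.7,1.3) {$b$};
\node[right] at (4.7,-1.3) {$b'$};
\node[left] at (-1.4,0) {$z_0$};
\node[right] at (4.4,0) {$z_1$};
\begin{scope}[xshift=8.7cm]
\fill[black!12] (0,-1)--(-.8,.5)--(.8,.5)--cycle;
\draw (0,-1)--(-.8,.5)--(.8,.5)--cycle;
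\draw[dashed] (0,-1)--(-1.9,-.3)--(-.8,.5)--(0,1.4)--(.8,.5)--(1.9,-.3)--cycle;
\draw[thick,->] (-1.9,-.3)--(1.9,-.3);
\draw[thick,->] (0,-1)--(0,1.4);
\node[left] at (-1.9,-.3) {$a$};
\node[right] at (1.9,-.3) {$b$};
\node[below] at (0,-1) {$a'$};
\node[above] at (0,1.4) {$b'$};
\end{scope}
\end{tikzpicture}
\caption{A crossing (left) and a grafting (right). The common part of the two strips is shaded, and the dashed regions stand for the remaining parts. When a block is absent, its region disappears and the chord ends at a corner of the shaded part.}
\label{fig:quad}
\end{figure}

\begin{proof}
Take a strip with chord $ab$ and word $w_1$, and a strip with chord $a'b'$ and word $w_2$. We merge them, respecting orientation, as in Figure \ref{fig:quad}. The triangles will be glued in the pattern of a tree, so the result is a triangulated polygon, which we may draw convex.

\emph{Crossing.} Identify the two substrips with word $o$, and let $z_0,z_1$ be the initial and final vertex of this common strip. The four letters in \eqref{eq:cross} say that $a$ lies beyond the right side at $z_0$, $a'$ beyond the left side at $z_0$, $b$ beyond the left side at $z_1$, and $b'$ beyond the right side at $z_1$. If a block is absent, the corresponding vertex is $z_0$ or $z_1$ itself. Hence $a',a,b',b$ are distinct and in cyclic order, and the chords cross.

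The chord $ab'$ follows the strip of $ab$ into the common part and the strip of $a'b'$ out of it, so its word is $w_3$. Likewise $w(a'b)=w_4$. If both initial blocks are present, $aa'$ follows the strip of $ab$ to the first common triangle and returns along the strip of $a'b'$, so $w(aa')=u\sR\overline{u'}$ by (W1). If $u'\sR$ is absent, then $a'=z_0$ is the left endpoint of the diagonal through which $ab$ enters the common part, so $w(aa')=\pre_\sL(u)$ by (W2). Symmetrically, $w(a'a)=\pre_\sR(u')$ if $u\sL$ is absent. At $z_1$ the same three arguments give $w(b'b)=\overline{v'}\sL v$ if both final blocks are present, $w(b'b)=\suf_\sR(v)$ if $b'=z_1$, and $w(bb')=\suf_\sL(v')$ if $b=z_1$.

\emph{Grafting.} Identify the first triangle of the second strip with the triangle $\Delta_s$ of the first, so that $a'$ is the right endpoint of $\tau_s$. Since $w_1=u[\sL v]$, the side of $\Delta_s$ opposite $a'$ is on the boundary of the first strip, to the left of $ab$. The vertex $b'$ lies beyond this side, so the chords cross. The letter of $ab'$ at $\Delta_s$ is $\sR$, whence $w(ab')=u\sR w_2$, and (W2) gives $w(aa')=\pre_\sR(u)$. If $s<d$, then $w(a'b)=\suf_\sR(\sL v)=\suf_\sR(v)$ by (W2), and $w(b'b)=\overline{w_2}\sR v$ by (W1). If $s=d$, then $a'b$ is a side of $\Delta_d$, and $b$ is the right endpoint of the first diagonal crossed by $a'b'$. So $w(a'b)=*$ and $w(bb')=\suf_\sR(w_2)$.
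\end{proof}

\subsection{The incidence graph}
The snake graph $\G_{ab}$ of a chord is built as in \cite{MSW}. Its tile $G_j$ is a copy of the boundary of the quadrilateral $\Delta_{j-1}\cup\Delta_j$, with the two sides from $\Delta_{j-1}$ as south and west edges. Consecutive tiles are drawn with opposite orientations, and $G_j$ is glued to $G_{j+1}$ along the third side of $\Delta_j$. Give an edge of $G_j$ the sign $\sL$ or $\sR$ according as it contains the left or the right endpoint of $\tau_j$. This is a sign function with word $w(ab)$, so $\G_{ab}\cong\G(w(ab))$. If $w(ab)=*$, then $\G_{ab}$ is the single edge $ab$.

Place a node inside each triangle of $\Pi$ and join it to the three corners. This gives a bipartite graph $\Gamma$, drawn in $\Pi$ without crossings. The \emph{label} of the edge from a triangle to one of its corners is the side opposite that corner. Put
\[
\M(a,b)=\Match(\Gamma-\{a,b\}).
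\]
By construction, an edge of $\G_{ab}$ is a side $\sigma$ of a specified triangle $\Delta$ of the strip. We identify it with the edge of $\Gamma$ at $\Delta$ with label $\sigma$. For each triangle outside the strip, take its edge in $\Gamma$ labeled by the side that faces the strip, and let $F_{ab}$ be the set of these edges.

\begin{lem}\label{lem:inc}
The map $P\mapsto\widehat P=P\cup F_{ab}$ is a bijection $\Match(\G_{ab})\to\M(a,b)$.
\end{lem}

\begin{proof}
If the strip is not all of $\Pi$, some triangle outside it is a leaf of the dual tree. Its outer corner differs from $a,b$ and lies in no other triangle. So the edge to this corner, which is in $F_{ab}$, belongs to every element of $\M(a,b)$. Removing the triangle and the corner and repeating, we may assume that $\Pi$ is the strip. The case of a single triangle is clear.

Otherwise, the edges of $G_j$ form, in the same cyclic order, the $4$-cycle of $\Gamma$ through $\Delta_{j-1}$, $\Delta_j$ and the endpoints of $\tau_j$. These cycles make up $\Gamma-\{a,b\}$, and the $(j+1)$st meets the earlier ones exactly in $e_j$. Thus $\Gamma-\{a,b\}$ and $\G_{ab}$ are assembled from the same $4$-cycles by identifying the same pairs of edges. They can differ only in which way round each pair is identified.

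This choice does not affect which edge sets are perfect matchings. Indeed, apart from its endpoints, $e_j$ has an even number of vertices on each side. So a perfect matching either contains $e_j$ or matches both endpoints into the same side. In either case it stays perfect when the identification is reversed.
\end{proof}

\subsection{The switch}
\begin{lem}[Kuo]\label{lem:switch}
If the chords $ab$ and $a'b'$ cross, there is a bijection
\[
\M(a,b)\times\M(a',b')\longrightarrow
\bigl(\M(a,b')\times\M(a',b)\bigr)\sqcup\bigl(\M(a,a')\times\M(b,b')\bigr)
\]
that preserves the multiset of edges in a pair.
\end{lem}

\begin{proof}
Call the three products $\Omega_b,\Omega_{b'},\Omega_{a'}$, after the partner of $a$ in the first factor. Let $z\in\{b,b',a'\}$ and $(P,Q)\in\Omega_z$. In $P\ominus Q$ the vertices $a,b,a',b'$ have degree $1$, and all others have degree $0$ or $2$. So these four vertices are the ends of two disjoint alternating paths. Let $\pi$ be the one that starts at $a$, and let $z'$ be its other end.

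The path $\pi$ begins with an edge of $Q$, and its length is even because $\Gamma$ is bipartite. So it ends with an edge of $P$, and $z'\ne z$. Also $z'\ne b$, since a path in $\Pi$ from $a$ to $b$ meets every path from $a'$ to $b'$. Let $z''$ be the third element of $\{b,b',a'\}$. Then
\[
(Q\ominus\pi,\ P\ominus\pi)\in\Omega_{z''}.
\]
This pair has the same multiset of edges and the same symmetric difference as $(P,Q)$. Hence it has the same path $\pi$, and we have defined an involution of $\Omega_b\sqcup\Omega_{b'}\sqcup\Omega_{a'}$. As $z'\ne b$, exactly one of $z,z''$ equals $b$. So the involution exchanges $\Omega_b$ with $\Omega_{b'}\sqcup\Omega_{a'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:quad}, $\G_1,\dots,\G_6$ are the snake graphs of the chords \eqref{eq:six}. Lemma \ref{lem:inc} identifies their sets of perfect matchings with the six sets in Lemma \ref{lem:switch}. We take $\varphi$ to be the bijection of that lemma.
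\end{proof}

\section{Snake graphs from surfaces}\label{sec:surf}

\subsection{The expansion formula}
Let $(S,M)$ be an oriented unpunctured marked surface with a triangulation $T$. Give $S\setminus M$ a hyperbolic structure in which the triangles of $T$ are ideal, and represent curves between marked points by geodesics. In the Klein model the universal cover is a convex set, triangulated by the lifts of $T$, and such a curve $\gamma$ lifts to a chord $ab$. Its snake graph $\G_\gamma$ is $\G_{ab}$. Each arc $\tau\in T$ carries variables $x_\tau,y_\tau$, boundary segments have $x_\tau=1$, and lifts carry the variables of their images.

Suppose that $\G_{ab}$ has $d\ge1$ tiles. Its boundary is an even cycle through all its vertices, so exactly two perfect matchings avoid $e_1,\dots,e_{d-1}$. The \emph{minimal matching} $P_-$ is the one containing the edge of $G_1$ given by the right side of $\Delta_0$ at $a$. (The other convention amounts to reversing the orientation of $S$.) For any perfect matching $P$, the set $P\ominus P_-$ is a union of disjoint cycles. It is therefore the sum modulo $2$ of the tiles $G_j$, $j\in J(P)$, for a unique set $J(P)$. Put
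\[
\wt(P)=\frac{\prod_{e\in P}x_{\mathrm{label}(e)}}{x_{\tau_1}\cdots x_{\tau_d}}\prod_{j\in J(P)}y_{\tau_j},
\qquad
x_\gamma=\sum_{P\in\Match(\G_\gamma)}\wt(P).
\]
For a single edge we take $d=0$ and $J(P)=\emptyset$. On disjoint unions, $\wt$ is extended multiplicatively. When $\gamma$ is an arc, $x_\gamma$ is its cluster variable in the cluster algebra with principal coefficients at $T$ \cite[Theorem 4.9]{MSW}. We need this fact only to read Theorem \ref{thm:skein} as a statement about cluster variables.

\subsection{Smoothing}
Fix a crossing point of two arcs $\gamma_1,\gamma_2\notin T$. Lift them to chords $ab$, $a'b'$ through a lift of this point, and let $\Pi$ be the union of their strips. The two smoothings of the crossing are pairs of curves $(\gamma_3,\gamma_4)$ and $(\gamma_5,\gamma_6)$, which may be boundary segments or have self-crossings. They lift to simple paths homotopic to $ab',a'b$ and $aa',bb'$. So the graphs $\G_i=\G_{\gamma_i}$ are the snake graphs of the chords \eqref{eq:six}.

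\begin{prop}[{cf.\ \cite[\S5]{CS}}]\label{prop:smooth}
After exchanging or reorienting the two arcs if necessary, $(\G_3\sqcup\G_4,\G_5\sqcup\G_6)$ is the resolution of a crossing of $\G_1,\G_2$ if the strips share at least two triangles, and of a grafting otherwise.
\end{prop}

\begin{proof}
It suffices to see that $\Pi$ or its mirror image is one of the polygons built in Lemma \ref{lem:quad}, since a reflection only exchanges $\sL$ and $\sR$. The common triangles form a nonempty path in the dual tree.

If there are at least two, orient both chords in the same direction along this common strip. At each of its ends, a chord stops at the end vertex or crosses one of the two sides there, and the two chords do different things. As they cross, the one that arrives further to the right leaves further to the left. This is the first polygon.

If there is only one, the chords cross no common side of it. So one of them, say $a'b'$, starts at a corner and crosses the opposite side. The other, suitably oriented, enters through a side at $a'$. This is the second polygon.
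\end{proof}

\section{Products of cluster variables}\label{sec:prod}

We keep this notation and let $\varphi$ be the bijection given by $\Pi$. Number the vertices of $\Pi$ counterclockwise. For a diagonal $\tau$ with endpoints $p<q$, let $\chi_\tau$ be the indicator function of $\{p,\dots,q-1\}$. Say that $\tau$ \emph{splits} two pairs of vertices if $\chi_\tau$ is $1$ on one pair and $0$ on the other. Define
\[
Y_{34}=\prod_{\tau\text{ splits }\{a,b'\},\{a',b\}}y_\tau,
\qquad
Y_{56}=\prod_{\tau\text{ splits }\{a,a'\},\{b,b'\}}y_\tau .
\]
The functions $\chi_\tau$ play the role of the elementary laminations in \cite{MW}.

\begin{thm}[Skein relations]\label{thm:skein}
Let $P\in\Match(\G_1\sqcup\G_2)$. If $\varphi(P)$ is a matching of $\G_i\sqcup\G_j$, where $ij$ is $34$ or $56$, then $\wt(P)=Y_{ij}\wt(\varphi(P))$. Consequently
\[
x_{\gamma_1}x_{\gamma_2}=Y_{34}\,x_{\gamma_3}x_{\gamma_4}+Y_{56}\,x_{\gamma_5}x_{\gamma_6}.
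\]
\end{thm}

To prove this we put all the variables on the edges of $\Gamma$. Let $\Pi_\tau$ be the subpolygon with vertices $p,\dots,q$, and let $C_\tau$ be the set of edges of $\Gamma$ that join $q$ to a triangle of $\Pi_\tau$. Give an edge $e$ the weight $\omega(e)=x_{\mathrm{label}(e)}\prod_{\tau:\,e\in C_\tau}y_\tau$, and extend $\omega$ multiplicatively to sets of edges.

\begin{lem}\label{lem:wt}
For every chord $ab$ of $\Pi$ and every $P\in\Match(\G_{ab})$,
\[
\omega(\widehat P)=\wt(P)\prod_\tau x_\tau\,y_\tau^{\chi_\tau(a)\chi_\tau(b)},
\]
where $\tau$ runs over all diagonals of $\Pi$.
\end{lem}

\begin{proof}
The labels of $F_{ab}$ are the diagonals not crossed by $ab$, each taken once. This accounts for the $x$-variables. For the $y$-variables, fix $\tau$ with endpoints $p<q$. We compute $h=|\widehat P\cap C_\tau|$, which is $0$ or $1$ because all edges of $C_\tau$ contain $q$.

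Suppose that $ab$ does not cross $\tau$. The strip then lies on one side of $\tau$, and $F_{ab}$ matches the triangles on the other side to vertices different from $p,q$. So $h=1$ exactly when the strip lies in $\Pi_\tau$ and $q\ne a,b$. That is, $h=\chi_\tau(a)\chi_\tau(b)$.

Suppose that $\tau=\tau_k$ is crossed. Then $\chi_\tau(a)\chi_\tau(b)=0$, and we must show that $h=1$ if and only if $k\in J(P)$. Orient the boundary of the strip counterclockwise, and match each of its vertices other than $a,b$ to the triangle of the strip containing the outgoing side. Each triangle is used once, no $e_j$ is used, and $\Delta_0$ is matched to the left endpoint of $\tau_1$, which is opposite the right side at $a$. Hence this matching is $P_-$. The side leaving $q$ is outside $\Pi_\tau$, so $P_-\cap C_\tau=\emptyset$. Also $F_{ab}$ does not cover $q$. A tile $G_j$ has either no edge at $q$, or two edges joining $q$ to $\Delta_{j-1}$ and $\Delta_j$. It therefore has an odd number of edges in $C_\tau$ exactly when $j=k$. Since $P$ is the sum modulo $2$ of $P_-$ and the tiles $G_j$ with $j\in J(P)$, the claim follows.
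\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skein}]
The switch preserves the multiset of edges, hence the product of the $\omega$-weights of a pair. Suppose that $ij=56$, and apply Lemma \ref{lem:wt} to the four matchings involved. The factors $x_\tau$ cancel. Writing $\chi=\chi_\tau$, the diagonal $\tau$ contributes to $\wt(P)/\wt(\varphi(P))$ the power of $y_\tau$ with exponent
\[
\chi(a)\chi(a')+\chi(b)\chi(b')-\chi(a)\chi(b)-\chi(a')\chi(b')
=\bigl(\chi(a)-\chi(b')\bigr)\bigl(\chi(a')-\chi(b)\bigr).
\]
This is $1$ exactly when $\tau$ splits $\{a,a'\},\{b,b'\}$. It could be $-1$ only if $\tau$ split $\{a,b\},\{a',b'\}$, which is impossible because these pairs alternate around $\Pi$. So the ratio is $Y_{56}$. Exchanging $a'$ and $b'$ gives the case $ij=34$. Summing over $P$ gives the relation.
\end{proof}

\begin{remark}
Say that $a',a,b',b$ are in counterclockwise order. In terms of counterclockwise intervals, $Y_{34}$ collects the diagonals from $(a',a]$ to $(b',b]$, and $Y_{56}$ those from $(a,b']$ to $(b,a']$. Diagonals of the two kinds would cross, so one of the monomials is $1$. For a crossing, the diagonals of the overlap are of the second kind, so $Y_{34}=1$. Any other diagonal of that kind ends at $a'$ or $b'$. If all four blocks in \eqref{eq:cross} are present, there is no such diagonal, and $Y_{56}$ is the product of the $y$-variables of the overlap.
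\end{remark}

\begin{remark}
Theorem \ref{thm:skein} and Proposition \ref{prop:smooth} give \cite[Theorems 6.1 and 6.3, Corollary 6.6]{CS}, with a correction to the monomials printed in the arXiv text when a truncation occurs. For a crossing, that text takes the product over all tiles missing from $\G_5\sqcup\G_6$. Consider the hexagon with vertices $0,\dots,5$ and diagonals $02,03,04$ carrying $y_1,y_2,y_3$. For the chords $14$ and $25$ all three tiles are missing, but with every $x_\tau=1$ the relation reads
\[
(1+y_1+y_1y_2)(1+y_2+y_2y_3)=(1+y_1+y_1y_2+y_1y_2y_3)(1+y_2)+y_2y_3 .
\]
For the grafting of two single tiles the printed monomials are both $1$, whereas the relation is $(1+y_1)(1+y_2)=(1+y_1+y_1y_2)+y_2$.
\end{remark}

\begin{thebibliography}{MSW}

\bibitem[B]{B} E. Banaian, \emph{Orderings of $k$-Markov numbers}, arXiv:2512.04026.

\bibitem[BKK]{BKK} E. Banaian, W. Kang and E. Kelley, \emph{Skein relations for punctured surfaces}, arXiv:2409.04957.

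\bibitem[BCI]{BCI} D. Broline, D. W. Crowe and I. M. Isaacs, \emph{The geometry of frieze patterns}, Geom. Dedicata \textbf{3} (1974), 171--176.

\bibitem[CS]{CS} \.{I}. \c{C}anak\c{c}\i{} and R. Schiffler, \emph{Snake graph calculus and cluster algebras from surfaces}, J. Algebra \textbf{382} (2013), 240--281; arXiv:1209.4617.

\bibitem[CSc]{CSc} \.{I}. \c{C}anak\c{c}\i{} and S. Schroll, \emph{Lattice bijections for string modules, snake graphs and the weak Bruhat order}, arXiv:1811.06064.

\bibitem[FST]{FST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. \textbf{201} (2008), 83--146.

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem[K]{K} E. H. Kuo, \emph{Applications of graphical condensation for enumerating matchings and tilings}, Theoret. Comput. Sci. \textbf{319} (2004), 29--57.

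\bibitem[MSW]{MSW} G. Musiker, R. Schiffler and L. Williams, \emph{Positivity for cluster algebras from surfaces}, Adv. Math. \textbf{227} (2011), 2241--2308.

\bibitem[MW]{MW} G. Musiker and L. Williams, \emph{Matrix formulae and skein relations for cluster algebras from surfaces}, arXiv:1108.3382.

\bibitem[P1]{P1} J. Propp, \emph{The combinatorics of frieze patterns and Markoff numbers}, arXiv:math/0511633.

\bibitem[P2]{P2} J. Propp, \emph{Dimers, filters, and $q$-deformed real numbers}, arXiv:2607.14332.

\bibitem[Y]{Y} T. Yurikusa, \emph{Combinatorial cluster expansion formulas from triangulated surfaces}, arXiv:1808.01567.

\end{thebibliography}

\end{document}
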